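# Left orders up to conjugacy: solvability, rigidity and 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E_{lo}(G)$ be the conjugacy relation on the space of left orders of a countable group $G$. We prove that if $E_{lo}(G)$ is smooth then $G$ is solvable, and we characterize smoothness for finitely generated groups. We exhibit continuum many groups, infinitely many of them finitely presented, whose relations $E_{lo}$ are pairwise incomparable under Borel reducibility. None of these relations is hyperfinite or universal. Finally, we decide whether $E_{lo}(\pi_1M)$ is smooth, hyperfinite or universal for every compact orientable irreducible 3-manifold $M$ with empty or toroidal boundary and $b_1(M)>0$. In particular it is universal for every nontrivial knot, and a conjecture of Calderoni and Clay holds in a stronger form.

## 1. Introduction

All groups other than Lie groups are countable. The left orders of a left-orderable group $G$, identified with their positive cones, form a compact metrizable space $LO(G)$. The group acts on it by conjugation, with orbit equivalence relation $E_{lo}(G)$.

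We call a left-orderable group $G$ **smooth** if $E_{lo}(G)$ is smooth, that is, if $LO(G)/G$ is a standard Borel space. We write $\le_B$ for Borel reducibility. Among non-smooth countable Borel equivalence relations, the hyperfinite relation $E_0$ is the least and the universal ones are the greatest.

### Previous results

Deroin, Navas and Rivas [DNR] asked whether $LO(G)/G$ can be non-standard. Calderoni and Clay [CC1] showed that it can. They proved that smooth groups are locally indicable and virtually bi-orderable, and that $E_{lo}$ is universal for nonabelian free groups.

In [CC2] they proved universality for free products and non-smoothness for nontrivial knot groups. Guided by the L-space conjecture, they conjectured that a knot manifold with smooth fundamental group is a generalized solid torus. They also asked for the complexity in the case of the hyperbolic manifold $v2503$.

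Thompson's group $F$ and the groups $BS(1,n)$, $n\geq 2$, are not smooth [CC3], and $E_{lo}(BS(1,n))$ is hyperfinite [CC3, HLR]. Molina Taucán [Mo] proved that finitely generated torsion-free nilpotent groups with cyclic central commutator subgroup are smooth, while the unitriangular groups $UT_k(\mathbb Z)$, $k\ge4$, are not.

To my knowledge, no characterization of smoothness was known even for nilpotent groups, and no $E_{lo}(G)$ was known to be neither hyperfinite nor universal.

### New results

**Theorem A.** *Every smooth group is solvable. If $G$ is smooth and bi-orderable, then $G$ is locally nilpotent and $G''$ is central.*

For finitely generated groups, smoothness reduces to finite-dimensional linear conditions. Let $\mathbb S(C)=(\mathrm{Hom}(C,\mathbb R)\setminus\{0\})/\mathbb R_{>0}$ be the character sphere of $C$, and let $\gamma_iK$ denote the lower central series of $K$.

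**Theorem B.** *Let $G$ be finitely generated and left-orderable.*

1. *$G$ is smooth if and only if all of the following hold:*
   - (i) *$G$ is solvable of finite Hirsch length;*
   - (ii) *no relatively convex subgroup has a homomorphism to $\mathrm{Aff}_+(\mathbb R)$ with nonabelian image;*
   - (iii) *for every relatively convex subgroup $C$, the orbits of $N_G(C)$ on $\mathbb S(C)$ are discrete.*
2. *If $G$ is bi-orderable, then $G$ is smooth if and only if it is nilpotent and $\gamma_iK/\gamma_{i+1}K$ has torsion-free rank at most $1$ for all $K\le G$ and all $i\ge2$.*

For a nonempty set $S$ of primes, let $G_S$ be the preimage of $PSL_2(\mathbb Z[S^{-1}])$ in the universal cover of $PSL_2(\mathbb R)$. It is left-orderable, and it is finitely presented when $S$ is finite. Within this family, the Borel complexity of $E_{lo}$ determines the group.

**Theorem C.** *$E_{lo}(G_S)\le_B E_{lo}(G_T)$ if and only if $S=T$. None of these relations is hyperfinite or universal.*

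**Theorem D.** *Let $M$ be a compact, connected, orientable, irreducible 3-manifold with empty or toroidal boundary and $b_1(M)>0$.*

1. *If $\pi_1M$ is not solvable, then it has a relatively convex free subgroup of rank two, and $E_{lo}(\pi_1M)$ is universal.*
2. *If $M$ is a torus bundle whose monodromy has trace $>2$, then $E_{lo}(\pi_1M)$ is bireducible with $E_0$.*
3. *In all other cases $E_{lo}(\pi_1M)$ is smooth.*

The only knot manifold in the sense of [CC2] with solvable group is the twisted $I$-bundle over the Klein bottle, which is a generalized solid torus. So Theorem D proves [CC2, Conjecture 5.6], without the L-space conjecture. It gives universality for every other knot manifold, including $v2503$ [CC2, Question 5.7] and all nontrivial knot exteriors in $S^3$.

We do not determine the exact complexity for rational homology spheres, nor which infinitely generated solvable groups are smooth.

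## 2. Preliminaries

We use standard facts on ordered groups from [BMR, DNR, ADS]. "Order" means left order, and $[g,h]=ghg^{-1}h^{-1}$.

The convex subgroups of an order form a chain, and each is isolated, meaning closed under taking roots. Each $g\ne1$ *lies in* a unique *jump* $(C,D)$: here $C$ is the smallest convex subgroup containing $g$, and $D$ is the largest one not containing $g$. For a Conradian order, in particular a bi-order, $D\lhd C$ and $C/D$ is order-isomorphic to a subgroup of $\mathbb R$. Order-isomorphisms between subgroups of $\mathbb R$ are multiplications by positive reals.

A subgroup $C$ of a left-orderable group $G$ is *relatively convex* if it is convex for some order. Equivalently, $G/C$ has a $G$-invariant total order. In that case every order of $C$ extends lexicographically to $G$. Relative convexity is transitive and is preserved by intersections. Thus each subgroup has a *hull*, the smallest relatively convex subgroup containing it.

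In a bi-orderable group $G$, centralizers are relatively convex, being point stabilizers of an order-preserving action. In particular, elements with commuting nonzero powers commute. Also $G/Z(G)$ is bi-orderable [BMR, Chapter 2]. In a torsion-free nilpotent group, every order of a subgroup extends to the whole group [Rh].

A continuous action of a countable group on a Polish space is smooth if and only if every orbit is discrete; see [CC3, §2].

**Lemma 2.1.** *Consider actions of a group $H$ on compact metrizable spaces.*

1. *Smoothness passes to subgroups of $H$, closed invariant subsets, finite products and continuous equivariant images.*
2. *A smooth action on a nonempty space has a finite orbit.*
3. *If a subgroup of finite index acts smoothly, so does $H$.*

*Proof.* In (1), only images need an argument. Let $\pi:X\to Y$ be a continuous equivariant surjection with $X$ smooth, and let $y\in Y$. By compactness, there is a minimal closed invariant set $Z$ among those meeting $\pi^{-1}(y)$. Take $x\in Z\cap\pi^{-1}(y)$. Then $Z=\overline{Hx}$, and the discrete set $Hx$ is open in $Z$. By minimality, the closed invariant set $\pi(Z\setminus Hx)$ misses $Hy$. Hence $Hy$ is open in its closure $\pi(Z)$. By Baire's theorem it has an isolated point, so it is discrete.

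For (2), an orbit in a minimal set is open in that set. It is therefore the whole set, so it is compact and discrete.

For (3), an $H$-orbit is a finite union of discrete sets. It therefore has an isolated point, and so is discrete. ∎

**Lemma 2.2.** *Let $G$ be smooth, and let $D\lhd C$ be relatively convex subgroups normalized by $H\le G$. Then $H$ acts smoothly on $LO(C/D)$. If $C/D$ is nilpotent, then $H$ also acts smoothly on $LO(B)$ for every $H$-invariant subgroup $B\le C/D$.*

*Proof.* The orders of $G$ for which $C$ and $D$ are convex form a closed $H$-invariant set. It maps continuously and equivariantly onto $LO(C/D)$, and in the nilpotent case onto $LO(B)$. ∎

Thus relatively convex subgroups and left-orderable quotients of smooth groups are smooth. So are all subgroups of smooth nilpotent groups.

The next two obstructions adapt constructions from [CC3] and [CC1], respectively.

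**Lemma 2.3.** *A smooth group satisfies condition (ii) of Theorem B.*

*Proof.* By Lemma 2.2, it suffices to show that a countable nonabelian group $H\le\mathrm{Aff}_+(\mathbb R)$ is not smooth. Its translations form a dense subgroup of $\mathbb R$, and the fixed points of its other elements are dense in $\mathbb R$. Choose $x$ with trivial stabilizer and put $P_x=\{h:hx>x\}$. Conjugating by a translation by $t\neq0$ gives $P_{x+t}\ne P_x$. These conjugates tend to $P_x$ as $t\to0$. ∎

**Lemma 2.4.** *If $G$ is smooth and $g$ fixes $P\in LO(G)$, then $g$ normalizes every $P$-convex subgroup.*

*Proof.* For each jump $(C,D)$, the set $P\cap(C\setminus D)$ is a semigroup and a union of double cosets of $D$. So reversing all signs in an arbitrary set of jumps produces another order.

The element $g$ permutes the jumps and preserves their ordering. If it moves a jump, the orbit of that jump is infinite. Reversing signs on subsets of this orbit embeds the full shift $\{\pm1\}^{\mathbb Z}$ in the $\langle g\rangle$-space $LO(G)$, contradicting smoothness. So $g$ fixes every jump, and hence every convex subgroup. ∎

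## 3. Smooth groups are solvable

**Lemma 3.1.** *Let $G$ be smooth and nilpotent. Then $\gamma_iK/\gamma_{i+1}K$ has torsion-free rank at most $1$ for all $K\le G$ and $i\ge2$. Moreover $G''$ is central.*

*Proof.* We first prove:

$(*)$ If $H$ is smooth and nilpotent and $z\in Z_2(H)$, then $[H,z]$ has rank at most $1$.

Suppose that $u=[x,z]$ and $v=[y,z]$ are independent. Then $B=\langle z,u,v\rangle\cong\mathbb Z^3$ is normalized by $\langle x,y\rangle$. Order $B$ by an injective homomorphism $\varphi:B\to\mathbb R$. Conjugation by $x^my^n$ leaves $\varphi(u)$ and $\varphi(v)$ unchanged, and changes $\varphi(z)$ by $m\varphi(u)+n\varphi(v)$. This change can be nonzero and arbitrarily small. So the orbit of this order is not discrete, contradicting Lemma 2.2.

Now let $H$ be $K/\gamma_{i+1}K$ modulo its torsion subgroup. It is smooth. The commutator map $H\times Z_2(H)\to Z(H)$ is bi-additive, and its values generate a group containing $\gamma_iH$. With either variable fixed, its image has rank at most $1$. This follows from $(*)$ applied to $H$ and to the groups $\langle x,Z_2(H)\rangle$, which have class at most two.

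Suppose two values $[x,z]$ and $[x',z']$ were independent. Then $[x,z']$ and $[x',z]$ would each be proportional to both, hence trivial. Thus $[x,zz']$ and $[x',zz']$ would be independent, contradicting $(*)$. So $\gamma_iH$ has rank at most $1$.

For the last assertion, let $\mathfrak g$ be the rational Malcev Lie algebra of a finitely generated subgroup. The rank bound for its commutator subgroup gives $\dim\mathfrak g''/[\mathfrak g',\mathfrak g'']\le1$. If $[\mathfrak g,\mathfrak g'']\ne0$, then nilpotency and the Jacobi identity give
$$\mathfrak g''\supsetneq[\mathfrak g,\mathfrak g'']\supsetneq[\mathfrak g,[\mathfrak g,\mathfrak g'']]\supseteq[\mathfrak g',\mathfrak g''],$$
a contradiction. ∎

**Lemma 3.2.** *Let $G$ be smooth, with a normal series $G=G_0\ge\dots\ge G_m=1$ whose factors $A_i=G_i/G_{i+1}$ are torsion-free abelian.*

1. *Each $g\in G$ acts locally finitely on $A_i\otimes\mathbb Q$: every vector lies in a finite-dimensional $g$-invariant subspace.*
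2. *Take a Conradian order for which all $G_i$ are convex. If $N\le G$ normalizes every convex subgroup and acts trivially on every jump quotient, then $N$ is locally nilpotent.*

*Proof.* (1) Otherwise $A_i$ contains a copy $B$ of $\mathbb Z[t^{\pm1}]$ on which $g$ acts as $t$. For $\epsilon\in\{\pm1\}^{\mathbb Z}$, declare a Laurent polynomial with leading term $ct^n$ positive if $\epsilon(n)c>0$. This embeds the full shift in $LO(B)$, contradicting Lemma 2.2.

(2) Let $g\in N$ and $a\in A_i$. As long as they are nonzero, the elements $(g-1)^na$ lie in strictly decreasing jumps, so they are linearly independent. By (1) they eventually vanish. Hence $N$ is a solvable Engel group, and it is locally nilpotent by Gruenberg's theorem [Gr]. ∎

**Proposition 3.3.** *If $G$ is smooth and bi-orderable, then $G$ is locally nilpotent and $G''$ is central.*

*Proof.* **Step 1: in any bi-order, $G$ acts trivially on every jump quotient.**

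All convex subgroups are normal by Lemma 2.4. Given a jump $(C,D)$, pass to $G/D$. We may then regard $C$ as a subgroup of $\mathbb R$, on which $G$ acts through a homomorphism $\lambda:G\to\mathbb R_{>0}$.

Suppose $\lambda(g)\ne1$. Let $H$ be the preimage of the centralizer of $gC$ in the bi-ordered group $G/C$. It is relatively convex, and it acts by conjugation on the coset $Cg$. In the coordinate $c\mapsto cg$, an element $h$ acts by
$$c\longmapsto\lambda(h)c+[h,g].$$
So $g$ acts as a nontrivial dilation, and $c\in C$ acts as translation by $(1-\lambda(g))c$. This contradicts Lemma 2.3.

**Step 2: in any bi-orderable group, the hull $\widehat H$ of a nilpotent subgroup $H$ is nilpotent.**

Induct on the class of $H$, the trivial group being its own hull. The centralizer of $Z(H)$ is relatively convex and contains $H$, so $Z(H)\le Z(\widehat H)$. The bi-orderable group $\widehat H/Z(\widehat H)$ is the hull of the image of $H$, which has smaller class.

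**Step 3: $G$ is locally nilpotent.**

Suppose that $H\le G$ is finitely generated and not nilpotent. We may assume $G=\widehat H$. Fix a bi-order.

For each $k$, the nontrivial group $\gamma_kH$ is normally generated in $H$ by finitely many elements. Let $(C_k,D_k)$ be the highest jump in which one of them lies. Then $\gamma_kH\le C_k$ and $\gamma_kH\not\le D_k$. By Step 1, $\gamma_{k+1}H\le D_k$. So the image of $H$ in $G/D_k$ has class exactly $k$, and $G/D_k$ is nilpotent by Step 2.

Let $N_k/D_k$ be the centre of $G/D_k$. The group $G/N_k$ is bi-orderable, and it is metabelian by Lemma 3.1. The image of $H$ in it has class at least $k-1$. Therefore
$$\overline G=G\Big/\bigcap_kN_k$$
is bi-orderable, smooth and metabelian, and the image of $H$ in it is not nilpotent.

Let $A$ be the preimage of the torsion subgroup of $\overline G/\overline G'$. It is abelian, since elements with commuting powers commute. Choose a lexicographic bi-order for which $A$ is convex. By Step 1 and Lemma 3.2(2), $\overline G$ is locally nilpotent. This is a contradiction.

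Finally, by Steps 2 and 3, every finitely generated subgroup of $G$ has a smooth nilpotent hull. Lemma 3.1 now shows that $G''$ is central. ∎

Since $G/Z(G)$ is bi-orderable and metabelian, the argument used for $A$ also shows that such a group $G$ has a finite series with torsion-free abelian factors. The next proposition completes the proof of Theorem A.

**Proposition 3.4.** *Every smooth group has a finite normal series with torsion-free abelian factors.*

*Proof.* A subnormal series suffices, since then the rational derived series terminates.

By Lemma 2.1, some order $P$ has a stabilizer $H$ of finite index $n$. We induct on $n$. The case $n=1$ was just treated, so let $n>1$.

As observed in [CC1], $P$ is Conradian. Indeed, if $g,h>1$ and $g^k\in H$ with $k\geq1$, then $hg^k>g^k\ge g$.

Let $\mathcal C$ be the set of $P$-convex subgroups $C$ with $CH=G$. If a convex subgroup $C$ is not in $\mathcal C$, then $[C:C\cap H]<n$. The inductive hypothesis then applies to $C$ with the order $P\cap C$.

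If $C\in\mathcal C$, then $C\lhd G$ by Lemma 2.4, and $P\setminus C$ is invariant under conjugation by $CH=G$. Hence $D=\bigcap\mathcal C$ is normal, and $G/D$ is bi-orderable and smooth. So $G/D$ has the required series. If $D\notin\mathcal C$, we are done by induction.

If $D\in\mathcal C$, choose representatives in $D$ for the $n$ cosets of $H$. The smallest convex subgroup containing them belongs to $\mathcal C$, so it equals $D$. Thus there is a jump $(D,D^-)$. Its quotient is torsion-free abelian, and the inductive hypothesis applies to $D^-\notin\mathcal C$. ∎

## 4. Proof of Theorem B

### Necessity in (1)

Let $G$ be finitely generated and smooth. Condition (ii) is Lemma 2.3.

For (i), take the series $(G_i)$ of Proposition 3.4. The orders for which all $G_i$ are convex form a nonempty closed invariant set. So one of them has a stabilizer $H$ of finite index, and that order is Conradian. By Lemma 2.4, $H$ acts on each jump quotient by positive scalars. Thus $N=H'$ acts trivially on the jump quotients, and it is locally nilpotent by Lemma 3.2(2).

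Let $\mathfrak n$ be the rational Malcev Lie algebra of $N$, which is locally nilpotent. The subgroups $N\cap G_i$ give a finite $H$-invariant filtration of $\mathfrak n$ whose factors embed equivariantly in the spaces $(G_i/G_{i+1})\otimes\mathbb Q$. By Lemma 3.2(1), each element of $H$ acts locally finitely on $\mathfrak n$.

Let $x_1,\dots,x_k$ generate $H$. Then $N$ is generated by the elements
$$w[x_j^{\pm1},x_i]w^{-1},\qquad w=x_1^{n_1}\cdots x_k^{n_k}.\tag{1}$$
To see this, work in the free group and use the words $w$ as a Schreier transversal for its commutator subgroup. The Schreier generators are $u[v,x_i]u^{-1}$, with $u=x_1^{n_1}\cdots x_i^{n_i}$ and $v=x_{i+1}^{n_{i+1}}\cdots x_k^{n_k}$. Now expand using $[ab,c]=a[b,c]a^{-1}[a,c]$.

Applying local finiteness $k$ times, we see that the logarithms of the elements (1) span a finite-dimensional subspace. So $\mathfrak n$ is finitely generated, hence finite-dimensional. This proves (i).

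For (iii), note that two nonzero real characters of a group which are not positive multiples of each other take opposite signs on some element. So for any order $P$ there is at most one ray $[\varphi]$ with $\varphi(P)\ge0$.

Let $C\neq1$ be relatively convex, and let $A$ be its abelianization modulo torsion. Since $A$ has finite positive rank, such a ray exists for every order of $A$. The resulting map $LO(A)\to\mathbb S(C)$ is surjective and $N_G(C)$-equivariant. It is continuous because its graph is closed. Lemmas 2.1 and 2.2 give (iii).

### Sufficiency in (1)

We use Plante's theorem [Pl]; see also [RT]. It says that an orientation-preserving action on $\mathbb R$, without global fixed point, of a torsion-free solvable group of finite Hirsch length is semiconjugate to an affine action without global fixed point.

Let $P\in LO(G)$, and let $C\ne1$ be $P$-convex. Apply the theorem to the dynamical realization of $P\cap C$. By (ii) the affine image is abelian, so it consists of translations. This gives a ray $[\varphi]\in\mathbb S(C)$, necessarily unique, with $\varphi(P\cap C)\ge0$. The kernel of $\varphi$ is convex and has smaller Hirsch length than $C$.

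Thus $P$ determines, and is determined by, a finite chain $G=C_0>\dots>C_m=1$ together with rays $[\varphi_i]\in\mathbb S(C_i)$ satisfying $\ker\varphi_i=C_{i+1}$. Only countably many chains occur, because $C_{i+1}$ is determined by a subspace of the finite-dimensional space $H_1(C_i;\mathbb Q)$.

Fix a chain. The orders with that chain form a Borel set $X$, being the injective Borel image of a Borel subset of $\prod_i\mathbb S(C_i)$. The restriction of $E_{lo}(G)$ to $X$ is the orbit relation of $\bigcap_iN_G(C_i)$. It is smooth by (iii) and Lemma 2.1. Countably many such sets cover $LO(G)$, so $G$ is smooth.

### Proof of (2)

Necessity follows from Theorem A and Lemma 3.1. Conversely, suppose that $G$ is nilpotent and satisfies the rank condition. Then (i) and (ii) hold.

For any quotient $K$ of a subgroup of $G$, the group $K'\cap Z(K)$ has rank at most $1$. Indeed, let $\mathfrak k$ be the Lie algebra of $K$ modulo torsion, and suppose that a central vector lies in $\gamma_i\mathfrak k\setminus\gamma_{i+1}\mathfrak k$ with $i\ge2$. It spans $\gamma_i\mathfrak k/\gamma_{i+1}\mathfrak k$. Hence $\gamma_{i+1}\mathfrak k=\gamma_{i+2}\mathfrak k$, and both vanish. So the vector spans the last nonzero term of the series.

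To check (iii), let $C$ be relatively convex and put $H=N_G(C)$. The torsion-free abelianization of $C$ has a basis $e_1,\dots,e_n$ such that
$$(h-1)e_{j+1}\in A_j:=\langle e_1,\dots,e_j\rangle\qquad(h\in H).$$
Fix a nonzero real character $\varphi$ of $C$. Let $H_j$ be the stabilizer in $H$ of $\varphi|_{A_j}$; it contains $C$. Put $B=A_j\cap\ker\varphi$, and let $K$ be the quotient of $H_j$ by the preimage of $B$ in $C$.

The subgroup $A_j/B$ is central in $K$. So for $h\in H_j$, the element $(h-1)e_{j+1}+B$ lies in $K'\cap Z(K)$. Consequently the numbers $\varphi(he_{j+1})-\varphi(e_{j+1})$, for $h\in H_j$, lie in a cyclic subgroup of $\mathbb R$.

Suppose that $[\varphi\circ h_k]\to[\varphi]$. The first nonzero value $\varphi(e_j)$ is unchanged by $H$, so $\varphi\circ h_k\to\varphi$. By induction on $j$, the previous paragraph gives $h_k\in H_j$ for all large $k$. Taking $j=n$ shows that the orbit of $[\varphi]$ is discrete. ∎

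## 5. Proof of Theorem C

Put $L=PSL_2(\mathbb R)$, $\Gamma_S=PSL_2(\mathbb Z[S^{-1}])$ and $\mathbb P=\mathbb{RP}^1$. The group $\Gamma_S$ is dense in $L$. Let $\mathbb P_0\subset\mathbb P$ be the cocountable set on which $PSL_2(\mathbb Q)$ acts freely, and let $E_S$ be the orbit relation of $\Gamma_S$ on $\mathbb P_0$.

Identify the universal cover of $\mathbb P$ with $\mathbb R$, so that a generator $z$ of the centre of $G_S$ acts by $x\mapsto x+1$. The space $LO(G_S)$ is the disjoint union of two copies of $LO^+=\{P:z\in P\}$, exchanged by $P\mapsto P^{-1}$.

**Proposition 5.1.** *There is a continuous equivariant map $\pi:LO^+\to\mathbb P$ which is bijective over $\mathbb P_0$.*

*Proof.* Every element of $SL_2(\mathbb Z[S^{-1}])$ is a product of at most nine elementary matrices [MRS]; for infinite $S$, apply this to finite subsets. We draw two consequences.

- Each elementary matrix is conjugate into $SL_2(\mathbb Z)$. So $\Gamma_S$ is generated by torsion elements.
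- For $p\in S$, each elementary matrix is conjugate to its $p^2$-th power. So a homogeneous quasimorphism vanishes on elementary matrices, is bounded, and is therefore zero. Hence every quasimorphism on $\Gamma_S$ is bounded.

Let $P\in LO^+$. The elements lying between two powers of $z$ form a convex subgroup. It is isolated, so it contains all lifts of torsion elements, and therefore equals $G_S$. Define $\lfloor g\rfloor\in\mathbb Z$ by $z^{\lfloor g\rfloor}\le g<z^{\lfloor g\rfloor+1}$.

Both $\lfloor g\rfloor$ and $g(0)$ are quasimorphisms on $G_S$, and their difference descends to $\Gamma_S$. So the difference is bounded by some integer $c$. Following Ghys [Gh], put
$$\sigma(g)=\sup_{k\in G_S}k^{-1}\big(\lfloor kg\rfloor\big)\le g(0)+c.$$
The map $\sigma:G_S\to\mathbb R$ is nondecreasing and equivariant. Hence $x=\sigma(1)$ satisfies
$$gx\ge x\quad\text{for all }g\in P.\tag{2}$$

If $x-y\notin\mathbb Z$, then by density some $g\in G_S$ has $gx>x$ and $gy<y$. So (2) determines $x$ modulo $\mathbb Z$. Let $\pi(P)$ be its class in $\mathbb P$. The map $\pi$ is equivariant and has closed graph. If $x$ lies over $\mathbb P_0$, the unique order satisfying (2) is $\{g:gx>x\}$. ∎

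The idea of deriving rigidity from spectral gap by small right translations is due to Ioana [Io]. Here we apply it to cross-ratios. This lets us handle reductions that need not respect the Lebesgue measure class.

**Proposition 5.2.** *If $E_S\le_BE_T$, then $S=T$.*

*Proof.* Fix a compact identity neighbourhood $B\subset L$ and a Haar measure $m$ with $m(B)=1$. Since $\Gamma_S$ is dense and has algebraic entries, the local spectral gap theorem [BIS, Theorem A] gives a finite symmetric set $F\subset\Gamma_S$ and a constant $\kappa$ such that
$$\|\eta\|_{L^2(B)}\le\kappa\sum_{\gamma\in F}\|\gamma\eta-\eta\|_{L^2(B)}$$
for all $\eta\in L^2(L)$ with $\int_B\eta\,dm=0$.

It follows that there is a constant $\kappa'$ such that every Borel map $\Phi$ from $L$ to a standard Borel space satisfies
$$m^2\{(x,y)\in B^2:\Phi(x)\ne\Phi(y)\}\le\kappa'\sum_{\gamma\in F}m\{x\in B:\Phi(\gamma x)\ne\Phi(x)\}.\tag{3}$$
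For finite-valued $\Phi$, square the first inequality, apply it to $1_A-m(A\cap B)$ cut off outside $B\cup FB$, and sum over the level sets $A$. The general case follows using increasing finite partitions that separate points.

Let $f$ be a Borel reduction of $E_S$ to $E_T$, and write $f(\gamma\xi)=w(\gamma,\xi)f(\xi)$ with $w$ Borel and $\Gamma_T$-valued. Extend $f$ and $w$ arbitrarily over the countable set $\mathbb P\setminus\mathbb P_0$. Note that $f$ is countable-to-one.

**Step 1: cross-ratios are almost constant.** Fix $o\in\mathbb P$. Right translation on $L$ is continuous in measure on compact sets. So for each $\gamma$,
$$m\{x\in B:w(\gamma,x\xi)\ne w(\gamma,xo)\}\to0\quad\text{as }\xi\to o.$$
For $\bar\xi\in\mathbb P^4$, let $\Phi_{\bar\xi}(x)$ be the cross-ratio of the four points $f(x\xi_i)$, or a symbol $*$ if they are not distinct. Outside a null set of $x$, we have $\Phi_{\bar\xi}(\gamma x)=\Phi_{\bar\xi}(x)$ whenever the four elements $w(\gamma,x\xi_i)$ coincide. Hence there is an interval $I$ around $o$ such that, for all $\bar\xi\in I^4$, the left side of (3) for $\Phi_{\bar\xi}$ is less than $1/100$.

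Let $\lambda$ be normalized Lebesgue measure on $I$. By Fubini's theorem, there are $y\in B$ and a set $A\subset B$ of positive measure such that
$$\lambda^4\{\bar\xi:\Phi_{\bar\xi}(x)\ne\Phi_{\bar\xi}(y)\}<1/100\qquad(x\in A).$$
Put $\phi(\xi)=f(y\xi)$. For almost every $\bar\xi$, the points $\phi(\xi_i)$ are distinct. For each $x\in A$, fix suitable $\xi_1,\xi_2,\xi_3$ by Fubini's theorem again. We obtain $M_x\in PGL_2(\mathbb R)$ with
$$\lambda\{\xi:f(x\xi)=M_x\phi(\xi)\}>99/100.$$

**Step 2: a local homomorphism.** By Steinhaus's theorem, $A^{-1}A$ contains an open identity neighbourhood $U$. Shrink $U$ so that $\lambda(I\cap t^{-1}J)\ge\lambda(J)-1/100$ for all $t\in U$ and all Borel $J\subset I$.

For $t=x^{-1}x'\in U$ with $x,x'\in A$, the element $\rho(t)=M_x^{-1}M_{x'}$ satisfies
$$\lambda\{\xi:\phi(t\xi)=\rho(t)\phi(\xi)\}>9/10.\tag{4}$$
The map $\phi$ takes infinitely many values on each set of positive measure. So (4) determines $\rho(t)$ uniquely, and $\rho$ is Borel because its graph is Borel. For the same reason $\rho(st)=\rho(s)\rho(t)$ whenever $s,t,st\in U$: the three relevant identities hold simultaneously on a set of positive measure.

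A Borel local homomorphism of Lie groups is continuous near the identity, so it comes from a Lie algebra homomorphism. After shrinking $U$, either $\rho\equiv1$, or $\rho(t)=ktk^{-1}$ for some $k\in PGL_2(\mathbb R)$.

**Step 3: $f$ is projective on a set of positive measure.** By (4) and Fubini's theorem, there is $\xi$ such that $\phi(t\xi)=\rho(t)\phi(\xi)$ for a set of $t$ of positive measure. This rules out $\rho\equiv1$, because $\phi$ is countable-to-one.

Put $\zeta=k^{-1}\phi(\xi)$. For these $t$, the point $(t\xi,t\zeta)$ lies on the graph of $k^{-1}\phi$, which is a null subset of $\mathbb P^2$. If $\zeta\ne\xi$, the map $t\mapsto(t\xi,t\zeta)$ is a submersion, and we have a contradiction. So $\zeta=\xi$. It follows that $f$ agrees with $g=ky^{-1}$ on a set $Y\subset\mathbb P_0$ of positive measure.

For $t\in L$ near the identity, $Y\cap t^{-1}Y$ has positive measure. For $\xi$ in this set,
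$$t\xi\in\Gamma_S\,\xi\iff gt\xi\in\Gamma_T\,g\xi.$$
The groups are countable, and a projective map is determined by three values. Hence $t\in\Gamma_S$ if and only if $t\in g^{-1}\Gamma_Tg$.

A dense subgroup of a connected group is generated by its intersection with any identity neighbourhood. So $\Gamma_S=g^{-1}\Gamma_Tg$. Comparing traces gives $\mathbb Z[S^{-1}]=\mathbb Z[T^{-1}]$. ∎

*Proof of Theorem C.* The relation $E_S$ is ergodic for Lebesgue measure. By Carrière and Ghys [CG], it is not hyperfinite on any conull set. Since $E_S\le_BE_{lo}(G_S)$, the latter relation is not hyperfinite.

By Proposition 5.1, $LO(G_T)$ is a countable disjoint union of invariant Borel pieces of two kinds. Two pieces carry copies of $E_T$. Each remaining piece lies over a single orbit in $\mathbb P\setminus\mathbb P_0$, and its relation reduces to an action of a point stabilizer in $\Gamma_T$, which is solvable.

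Suppose $E_{lo}(G_S)\le_BE_{lo}(G_T)$. By ergodicity, the restriction of $E_S$ to an invariant conull set reduces to one piece. Borel actions of amenable groups are hyperfinite almost everywhere for every probability measure [OW], and hyperfiniteness pulls back under reductions. So the piece is a copy of $E_T$.

The proof of Proposition 5.2 uses the reduction only on an invariant conull set: one may extend it by the identity elsewhere and choose $Y$ inside that set. Hence $S=T$. In particular, no $E_{lo}(G_T)$ is universal. ∎

## 6. A criterion for universality

The criterion of [CC1] requires a relatively convex subgroup $C$ such that $gCg^{-1}\le C$ implies $g\in C$. For free subgroups we remove this extra hypothesis. The encoding of the shift below comes from [CC1].

**Proposition 6.1.** *If a left-orderable group $G$ has a relatively convex free subgroup $F$ of rank two, then $E_{lo}(G)$ is universal.*

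*Proof.* Write $F=\langle a,b\rangle$. The group $F'$ is free on the elements $c_{m,n}=a^mb^n[a,b]b^{-n}a^{-m}$. The group $F/F'=\mathbb Z^2$ acts on $F'/F''$ by translating indices.

Put $C=\langle c_{0,0},c_{1,0},c_{2,0}\rangle$. As a free factor of $F'$, it is malnormal in $F'$ and relatively convex [ADS]. We claim that
$$\text{if }f\in F\text{ and the subgroups }fCf^{-1},\,C\text{ are nested, then }f\in C.\tag{5}$$
Indeed, their images in $F'/F''$ show that $f\in F'$, and then malnormality applies.

Let $\mathbb F_2$ be an abstract free group of rank two. Choose a surjection $C\to\mathbb Z\wr\mathbb F_2$ with kernel $R$, and fix bi-orders on $C$ and $\mathbb F_2$. For $\epsilon\in\{\pm1\}^{\mathbb F_2}$, define an order $Q_\epsilon$ on $C$ lexicographically:

1. First use the bi-order on the quotient $\mathbb F_2$.
2. Next declare a nonzero $u\in\bigoplus_{\mathbb F_2}\mathbb Z$ positive if $\epsilon(s)u(s)>0$, where $s$ is the largest point of its support.
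3. On $R$, use the bi-order of $C$.

The map $\epsilon\mapsto Q_\epsilon$ is continuous, injective and equivariant for $C\to\mathbb F_2$. So it reduces the shift relation of $\mathbb F_2$, which is universal [DJK], to $E_{lo}(C)$.

Extend $Q_\epsilon$ to $F'$ using a fixed invariant order on $F'/C$. The resulting orders have the same countable set of jumps, and they differ only on jumps with cyclic quotient. So we can choose a transcendental real $\alpha$ such that no jump quotient of any of them is order-isomorphic to $\mathbb Z+\alpha\mathbb Z$.

Order $F/F'$ as $\mathbb Z+\alpha\mathbb Z$, and fix an invariant order on $G/F$. We obtain orders $P_\epsilon$ of $G$, depending continuously and $C$-equivariantly on $\epsilon$.

Suppose $gP_\epsilon g^{-1}=P_{\epsilon'}$. Both $gFg^{-1}$ and $F$ are $P_{\epsilon'}$-convex. By symmetry we may assume $gFg^{-1}\le F$. If the inclusion were proper, then $(gFg^{-1},gF'g^{-1})$ would be a jump inside $F'$ with quotient $\mathbb Z+\alpha\mathbb Z$. So $g$ normalizes $F$.

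Since $\alpha$ is transcendental, $\mathbb Z+\alpha\mathbb Z$ has no nontrivial order-automorphism. Thus $g$ acts trivially on $F/F'$. By Nielsen's theorem $\mathrm{Out}(\mathbb F_2)=GL_2(\mathbb Z)$, it acts on $F$ as conjugation by some $f\in F$. Both $fCf^{-1}$ and $C$ are $P_{\epsilon'}$-convex, so $f\in C$ by (5). Hence $Q_\epsilon$ and $Q_{\epsilon'}$ are conjugate in $C$, and $\epsilon\mapsto P_\epsilon$ is a reduction. ∎

## 7. Proof of Theorem D

Let $M$ be as in Theorem D, and put $G=\pi_1M$. We refer to [AFW] for geometrization, virtual fibering and other standard facts.

The group $G$ is locally indicable [Ho], hence left-orderable. By Scott's core theorem, each nontrivial finitely generated $K\le G$ is the group of a compact orientable aspherical 3-manifold, so $\chi(K)\le0$. If $K$ has infinite index, that manifold has boundary, and
$$-\chi(K)\le b_1(K)-1.\tag{6}$$

### 7.1 Closed subgroups

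In this section a *character* is a homomorphism to $\mathbb Q$. For finitely generated groups $H\le K$, say that $H$ *spans* $K$ if every character of $K$ vanishing on $H$ is zero.

For finitely generated $H\le G$, let $\mathrm{cl}(H)$ be the union of all finitely generated subgroups of $G$ spanned by $H$. Call $C\le G$ *closed* if it contains $\mathrm{cl}(H)$ for every finitely generated $H\le C$. Local indicability says that $\mathrm{cl}(1)=1$.

**Lemma 7.1.**

1. *$\mathrm{cl}(H)$ is a closed subgroup. The kernel of a character of a closed subgroup is closed.*
2. *If $H\le H_1$ are finitely generated and $H_1\not\le\mathrm{cl}(H)$, then some character of $\mathrm{cl}(H_1)$ vanishes on $H$ but not on $H_1$.*
3. *A finitely generated closed subgroup is relatively convex.*

*Proof.* (1) If $H$ spans $K$ and a subgroup of $K$ spans $K_1$, then $H$ spans $\langle K,K_1\rangle$. So the union defining $\mathrm{cl}(H)$ is directed and closed. The statement about kernels is immediate.

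(2) Suppose that $H_1$ spans $K$. The characters of $K$ vanishing on $H$ form a nonzero space, which restricts injectively to the finite-dimensional space $\mathrm{Hom}(H_1,\mathbb Q)$. As $K$ varies, the images form a downward directed family, so they share a nonzero vector. Its extensions to the groups $K$ are unique, hence compatible.

(3) Let $C$ be finitely generated and closed. For each finite set $X\not\subset C$, the group $\langle C,X\rangle$ maps onto $\mathbb Z$ with $C$ in the kernel. By the relative Burns–Hale theorem of Antolín, Dicks and Šunić [ADS], this condition implies relative convexity. ∎

Assume until §7.4 that $G$ is not solvable. By Lemma 7.1(3) and Proposition 6.1, it suffices to find a closed free subgroup of rank two.

**Lemma 7.2.** *Let $W$ be a non-solvable fundamental group of a connected surface, not necessarily compact or orientable. Let $W_1$ be the common kernel of its characters, and put $W_2=W_1'$. Then $W_2$ is a nonabelian free group, and none of its nontrivial elements is conjugate into a boundary circle. A finitely generated free factor $F$ of $W_2$ spans no subgroup of $W$ other than itself.*

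*Proof.* The cover with group $W_1$ is noncompact. So $W_1$ is free, and each boundary circle of this cover has infinite order in homology. This gives the first assertions.

If $F$ spans $K\le W$, then $K\le W_1$, and then $K\le W_2$. By Kurosh's theorem $F$ is a free factor of $K$, so $K=F$. ∎

Let $G$ act on the Bass–Serre tree of the JSJ decomposition, which may be a point. Edge stabilizers are isomorphic to $\mathbb Z^2$. Since $G$ is not solvable, some piece is hyperbolic or is Seifert fibered over a hyperbolic orbifold. Let $v$ be a corresponding vertex and $V$ its stabilizer. Call an element of $V$ *peripheral* if it fixes an edge at $v$.

**Lemma 7.3.** *Suppose that $1\ne H\le V$ spans $K\le G$, and put $K_v=K\cap V$. Then $K_v$ is finitely generated. The group $K$ is obtained from $K_v$ by amalgamating finitely many finitely generated groups $K_j$ along $K$-stabilizers $E_j$ of edges at $v$, and $E_j$ spans $K_j$. Moreover:*

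1. *If $K_v$ has no nontrivial peripheral element, then $K=K_v$.*
2. *If $E_j$ is cyclic, every character of $E_j$ extends to $K_j$. Hence, if all $E_j$ are cyclic, $H$ spans $K_v$.*
3. *$\chi(K)\le\chi(K_v)$.*

*Proof.* The group $K$ acts cocompactly on a subtree containing $v$. Its edge groups are finitely generated, hence so are its vertex groups. The quotient graph is a tree, since a cycle would give a nonzero character vanishing on $K_v$. Let the $K_j$ be the groups of its branches at $v$. A character of $K_j$ vanishing on $E_j$ extends by zero to $K$, so $E_j$ spans $K_j$.

By local indicability, $E_j=1$ forces $K_j=1$. If $E_j\ne1$, then some character of $K_j$ is nonzero on $E_j$. This proves (1) and (2).

Finally, $\chi(K)=\chi(K_v)+\sum_j\big(\chi(K_j)-\chi(E_j)\big)$, and every term of the sum is at most zero. ∎

We keep the notation $K_v$, $K_j$, $E_j$ below.

### 7.2 A Seifert fibered piece

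Let $h$ be the regular fiber and $B=V/\langle h\rangle$ the orbifold group. As a lattice in $\mathrm{Isom}(\mathbb H^2)$, the group $B$ contains neither $\mathbb Z^2$ nor a nontrivial solvable normal subgroup. Put $Z=\mathrm{cl}(\langle h\rangle)$, which is normalized by $V$.

**Case 1: $Z\cap V\ne\langle h\rangle$.** By Lemma 7.1, $Z$ has a character $\psi$ with $\psi(h)\ne0$, and $C=\ker\psi$ is closed. The group $W=C\cap V$ embeds in $B$. It contains $(Z\cap V)'$, so it is not solvable. Being torsion-free, it is the group of a surface covering the base orbifold.

Let $F$ be a rank two free factor of $W_2$, and suppose that $F$ spans $K\le G$. Then $K\le C$, so $K_v\le W$ and all $E_j$ are cyclic. By Lemma 7.3(2), $F$ spans $K_v$. Lemma 7.2 gives $K_v=F$, and Lemma 7.3(1) gives $K=F$. Thus $F$ is closed.

**Case 2: $Z\cap V=\langle h\rangle$.** Any element with a nonzero power in $\langle h\rangle$ lies in $Z$. So $B$ is torsion-free and is a surface group. Take a rank two free factor $\overline F$ of $B_2$. Since $\overline F\le B'$ acts trivially on $\langle h\rangle$, its preimage in $V$ is $H=F\times\langle h\rangle$, with $F\cong\overline F$.

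Suppose that $H$ spans $K$. Each $E_j$ contains $h$. If $E_j\cong\mathbb Z^2$, then $K_j\not\le Z$, so $K_j$ has a nonzero character vanishing on $h$. That character is nonzero on $E_j$. Hence every character of $E_j$ vanishing on $h$ extends to $K_j$.

Together with Lemma 7.3(2), this shows that every character of $K_v$ vanishing on $h$ extends to $K$. So $\overline F$ spans $K_v/\langle h\rangle$, and $K_v=H$ by Lemma 7.2. We conclude that $\mathrm{cl}(H)\cap V=H$.

Now suppose that $F$ spans $K$. Then $K\le\mathrm{cl}(H)$, so $F\le K_v\le H$. The peripheral elements of $H$ lie in $\langle h\rangle$, so all $E_j$ are cyclic and $F$ spans $K_v$. The projection $H\to\langle h\rangle$ now shows that $K_v=F$. Lemma 7.3(1) gives $K=F$, so again $F$ is closed.

### 7.3 A hyperbolic piece

If $Q$ is torsion-free and virtually solvable, then $\mathbb QQ$ is an Ore domain [KLM]. Its modules therefore have an additive rank $\mathrm{rk}_Q$. We use the following form of a theorem of Friedl and Lück [FL, Theorem 0.3 and Lemma 2.6].

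> There is a normal subgroup $N_*\lhd V$, with virtually abelian quotient and killed by all characters of $V$, with the following property. Let $N\le N_*$ be normal in $V$, with $V/N$ torsion-free and virtually solvable. Let $\psi:V\to\mathbb Z$ be surjective with kernel $W$. Then
> $$\sum_i(-1)^i\,\mathrm{rk}_{W/N}H_i(N;\mathbb Q)=-x(\psi),$$
> where $x$ is the Thurston norm of the piece.

They state this with $L^2$-Betti numbers, for torsion-free quotients satisfying the Atiyah conjecture. The quotients here satisfy it, and their $L^2$-Betti numbers equal these ranks; see [Lü, Chapters 6 and 10].

By Lemma 7.1(2), $\mathrm{cl}(V)$ has a character $\psi$ with $\psi(V)=\mathbb Z$. Put $C=\ker\psi$ and $W=C\cap V$. Then $C$ is closed and has infinite index in $G$. Also $x(\psi|_V)>0$, because the piece is hyperbolic.

Let $V_0\lhd V$ be the group of a finite regular cover of the piece that fibers over the circle, with fiber group $\Pi$. Put $N_0=V_0'\cap N_*\le\Pi$ and $N=N_0''$. Then $V/N$ is virtually solvable, so $N$ is nonabelian. By Lemma 7.2 and its proof, $N_0'$ and $N$ are free, and $N$ has no nontrivial peripheral element.

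The quotient $V/N$ is also torsion-free. Suppose that $g$ has finite order modulo $N$. Then $\langle g,N_0'\rangle$ is torsion-free and virtually free, hence free by the Stallings–Swan theorem. For any normal subgroup $R$ of a free group, the quotient by $R'$ is torsion-free [Hi]. Taking $R=N_0'$ gives $g\in N$.

Since $N$ is free, the Friedl–Lück formula shows that $H_1(N;\mathbb Q)$ has positive rank. **Fix $a\in N$ whose class generates a free $\mathbb Q[W/N]$-module of rank one.**

**Lemma 7.4.** *Let $D\le C$ be closed, and put $U=D\cap V$ and $R=D\cap N$. Suppose that $a_1,\dots,a_r\in R$, with $r\ge1$, have $\mathbb Q[U/R]$-independent classes in $H_1(R;\mathbb Q)$. Then $\mathrm{cl}(\langle a_1,\dots,a_r\rangle)$ is free of rank at most $r$.*

*Proof.* Suppose that $\langle a_1,\dots,a_r\rangle$ spans $K$. Then $K\le D$ and $b_1(K)\le r$. Let $Q$ be the image of $K_v$ in $U/R\le V/N$. The classes of the $a_i$ in $H_1(K_v\cap R;\mathbb Q)$ are $\mathbb QQ$-independent, because their images in $H_1(R;\mathbb Q)$ are.

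Suppose $Q\ne1$, and consider the $Q$-cover of a finite classifying space for $K_v$. Its $H_0$ has rank zero. Its homology above degree one vanishes, since $K_v\cap R$ is free. Using Lemma 7.3(3) and (6), we get
$$r\le\mathrm{rk}_QH_1(K_v\cap R;\mathbb Q)=-\chi(K_v)\le-\chi(K)\le r-1,$$
a contradiction.

So $K_v\le N$, and $K=K_v$ by Lemma 7.3(1). The closure is therefore a subgroup of the free group $N$. Its characters are determined by their values on the $a_i$, so its rank is at most $r$. ∎

Taking $D=C$ shows that $\mathrm{cl}(\langle a\rangle)$ is cyclic. We now produce two independent elements from this one.

Choose $b\in N$ not commuting with $a$, so that $b\notin\mathrm{cl}(\langle a\rangle)$. By Lemma 7.1(2), the group $D_1=\mathrm{cl}(\langle a,b\rangle)\le C$ has a character $\theta$ with $\theta(a)=0\ne\theta(b)$. Put
$$D=\ker\theta,\qquad U=D\cap V,\qquad R=D\cap N,\qquad R_1=D_1\cap N.$$
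Let $T$ be a transversal for $R$ in $U$. The elements $tat^{-1}$, for $t\in T$, lie in $R$. By the choice of $a$, they are linearly independent in $H_1(N;\mathbb Q)$, and hence in $H_1(R_1;\mathbb Q)$.

We claim that their classes in $H_1(R;\mathbb Q)$ are independent over the commutative domain $\Lambda=\mathbb Q[R_1/R]$. This is a simple instance of a lemma of Strebel. Represent the free group $R_1$ by a rose, and take the cover with group $R$. Then $H_1(R;\mathbb Q)$ embeds in the free $\Lambda$-module of 1-chains, which becomes $H_1(R_1;\mathbb Q)$ under the augmentation $\Lambda\to\mathbb Q$. Any finite family of our vectors has a maximal minor with nonzero augmentation. That minor is nonzero, which proves the claim.

Now $b\in R_1\setminus R$, and $[t,b]\in R$ for all $t\in T$. So the classes
$$t\cdot[a]\quad\text{and}\quad t\cdot[bab^{-1}]=b\cdot[tat^{-1}],\qquad t\in T,$$
are linearly independent over $\mathbb Q$. In other words, $a$ and $bab^{-1}$ are independent over $\mathbb Q[U/R]$.

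By Lemma 7.4, $\mathrm{cl}(\langle a,bab^{-1}\rangle)$ is free of rank at most two. It is nonabelian, because $a$ and $b$ are non-commuting elements of a free group. This is the required closed free subgroup of rank two, and Theorem D(1) is proved.

### 7.4 The solvable cases

If $G$ is solvable, then either it has a finite-index subgroup $G_0$ that is free abelian or a lattice in the Heisenberg group, or $M$ is a torus bundle with monodromy $A\in SL_2(\mathbb Z)$ and $|\mathrm{tr}\,A|>2$.

In the first case $G_0$ is smooth by Theorem B(2). Restriction embeds $LO(G)$ in $LO(G_0)$, so $G$ is smooth by Lemma 2.1.

Now let $G=\mathbb Z^2\rtimes_A\mathbb Z$ with $|\mathrm{tr}\,A|>2$. Any homomorphism $G\to\mathrm{Aff}_+(\mathbb R)$ sends $\mathbb Z^2$ to translations. So one with nonabelian image exists exactly when $A$ has a positive eigenvalue, that is, when $\mathrm{tr}\,A>2$.

If $\mathrm{tr}\,A>2$, then $G$ is not smooth by Lemma 2.3. All Borel actions of polycyclic groups are hyperfinite [CJMST], so $E_{lo}(G)$ is bireducible with $E_0$ [DJK].

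Suppose $\mathrm{tr}\,A<-2$. A subgroup not contained in $\mathbb Z^2$ is cyclic or of finite index. Since relatively convex subgroups are isolated, each of them is cyclic, $\mathbb Z^2$ or $G$. Thus (i) and (ii) of Theorem B hold. The only infinite sphere in (iii) is the circle $\mathbb S(\mathbb Z^2)$, on which a hyperbolic matrix has discrete orbits. So $G$ is smooth. ∎
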